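\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb,mathtools,cite,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjTD}{Conjecture TD}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nl}{nl}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{Carlet--Feng functions attain asymptotically optimal nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tu--Deng Conjecture was formulated in order to obtain Boolean functions that have optimal algebraic immunity and are almost as nonlinear as bent functions. The conjecture has now been proved, but the resulting functions are weak against fast algebraic attacks.

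We show that all of these requirements can be met at once. For every $n\geq 2$ there is a balanced function of $n$ variables with optimal degree, optimal algebraic immunity, optimal resistance to fast algebraic attacks, and nonlinearity
\[2^{n-1}-\Bigl(1+O\Bigl(\frac{\log n}{\sqrt n}\Bigr)\Bigr)2^{n/2-1}.\]
It is the Carlet--Feng function of a suitable primitive element of $\F_{2^n}$.

We also determine the limit distribution of the nonlinearity of the Carlet--Feng function as the primitive element varies.
\end{abstract}
\maketitle

\section{Introduction and results}
Write $w(a)$ for the number of ones among the binary digits of $a$. Tu and Deng~\cite{TD} proposed the following inequality.
\begin{conjTD}
For $1\leq t\leq 2^k-2$, the congruence $a+b\equiv t\bmod 2^k-1$ has at most $2^{k-1}$ solutions with $0\leq a,b\leq 2^k-2$ and $w(a)+w(b)<k$.
\end{conjTD}
Spiegelhofer and Wallner~\cite{SW} established it for almost all $t$. Complete proofs were found in 2026~\cite{LLX,Cu}; see~\cite{Ch} for an account. This paper deals with the problem for the sake of which the conjecture was made, and which its proof leaves open.

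Let $n\geq2$ and $q=2^n$, and put $\psi(x)=(-1)^{\Tr x}$ for $x\in\F_q$. For a Boolean function $f:\F_q\to\F_2$ we set
\[W_f(a)=\sum_{x\in\F_q}(-1)^{f(x)}\psi(ax),\qquad \Lambda(f)=q^{-1/2}\max_{a\in\F_q}\lvert W_f(a)\rvert.\]
The \emph{nonlinearity} of $f$, its distance from the affine functions, is
\[\nl(f)=2^{n-1}-\Lambda(f)\,2^{n/2-1}.\]
Parseval's identity gives $\Lambda(f)\geq1$, and $f$ is called \emph{bent} if equality holds. A function used as the filter of a stream cipher should have small $\Lambda(f)$. Ideally it also has the following properties (see~\cite{Ca21}), in which $\deg$ denotes the algebraic degree.
\begin{enumerate}
\item[(A)] The function $f$ is balanced, and $\deg f=n-1$.
\item[(B)] No Boolean function $g\neq0$ with $\deg g<n/2$ satisfies $fg=0$ or $(f+1)g=0$.
\item[(C)] If $g\neq 0$ and $\deg g\leq d<n/2$, then $\deg(fg)\geq n-d-1$.
\end{enumerate}
The degree in (A) is the largest that a balanced function can have. Property (B) is optimal algebraic immunity~\cite{MPC}. Property (C) protects against Courtois' fast algebraic attacks~\cite{Co}. By a theorem of Liu, Zhang and Lin~\cite{LZL}, a balanced function can satisfy the stronger bound $\deg(fg)\geq n-d$ for all $1\leq d<n/2$ only if $n-1$ is a power of two.

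\begin{problem}
Are there functions satisfying \textup{(A)}, \textup{(B)} and \textup{(C)} for which $\Lambda(f)$ tends to $1$, or at least stays bounded, as $n\to\infty$?
\end{problem}

For a primitive element $\alpha$ of $\F_q$, let $f_\alpha$ be the indicator function of
\[\bigl\{1,\alpha,\alpha^2,\ldots,\alpha^{q/2-1}\bigr\}.\]
We call it the \emph{Carlet--Feng function} of $\alpha$. (The function studied in~\cite{CF} is $1+f_\alpha(\alpha^{q/2}x)$, which has the same parameters.) It satisfies (A), (B) and (C). Carlet and Feng proved $\Lambda(f_\alpha)=O(n)$, and later work improved the constant~\cite{TCT,WS}. The values computed for small $n$ are much lower than these bounds, and explaining the discrepancy has been an open question; see~\cite{CF,TCT,Ca21}.

Tu and Deng obtained better nonlinearity for $n=2k$ by passing to the function $f_\alpha(x/y)$ on $\F_{2^k}\times\F_{2^k}$. This function is bent, and Conjecture~TD is the inequality needed to prove (B) for it. A balanced modification satisfies (A), (B) and $\Lambda=1+o(1)$. However, Carlet~\cite{Ca09} observed that its product with a suitable linear function has degree at most $n/2+1$, so (C) fails by a wide margin. Tang, Carlet and Tang~\cite{TCT} replaced $x/y$ by $xy$. This restores the resistance to fast algebraic attacks~\cite{LL}, but the bound obtained for $\Lambda$ is again of order $n$. To our knowledge, no bound of smaller order has been published for any family satisfying (A), (B) and (C).

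We solve the Problem in its strong form, for both parities of $n$. It turns out that the Carlet--Feng function needs no modification, only a good choice of $\alpha$.

\begin{theorem}\label{thm:main}
For every $n\geq2$ there is a primitive element $\alpha\in\F_{2^n}$ such that $f_\alpha$ satisfies \textup{(A)}, \textup{(B)}, \textup{(C)} and
\[\Lambda(f_\alpha)=1+O\Bigl(\frac{\log n}{\sqrt n}\Bigr).\]
\end{theorem}

When $n-1$ is a power of two, every $f_\alpha$ also satisfies the stronger form of (C) mentioned above~\cite{LZL}.

For odd $n$, the mere existence of functions with $\Lambda\to1$ was conjectured by Patterson and Wiedemann~\cite{PW} in 1983 and proved by Schmidt~\cite{Sch} in 2019. Theorem~\ref{thm:main} contains this result, with an explicit rate and with functions that are specified by $n$ bits.

Our second theorem describes the whole family. Let $\T$ be the product of unit circles indexed by the odd positive integers, with its Haar probability measure. Put $e(\theta)=\exp(2\pi\ii\theta)$, and for $z=(z_1,z_3,\ldots)\in\T$ consider
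\begin{equation}\label{eqn:X}
X(z;\theta)=\frac4\pi\sum_{j\geq1\text{ odd}}\frac{\im\bigl(z_j\,e(j\theta)\bigr)}{j}.
\end{equation}
For almost every $z$ this is the Fourier series of a continuous function. We define the random variable $\Lambda_\infty=\max_\theta\lvert X(z;\theta)\rvert$.

\begin{theorem}\label{thm:law}
Let $\alpha$ be uniformly distributed on the primitive elements of $\F_{2^n}$, and let $n\to\infty$.
\begin{enumerate}
\item[(i)] The random variable $\Lambda(f_\alpha)$ converges in distribution to $\Lambda_\infty$, and its mean converges to the mean of $\Lambda_\infty$, which is finite.
\item[(ii)] The support of the distribution of $\Lambda_\infty$ is $[1,\infty)$.
\item[(iii)] We have $\max_\alpha\Lambda(f_\alpha)\geq(2/\pi-o(1))\log n$.
\end{enumerate}
\end{theorem}

Thus a typical Carlet--Feng function has nonlinearity $2^{n-1}-O(2^{n/2})$, as the computations suggested, although no such estimate holds uniformly in $\alpha$. Moreover, for each $\varepsilon>0$ the proportion of $\alpha$ with $\Lambda(f_\alpha)<1+\varepsilon$ is bounded away from zero for large $n$.

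We start from two elementary facts. The first is due to Carlet and Feng~\cite{CF} for (A) and (B), and to Liu, Zhang and Lin~\cite{LZL} for (C). We include their short arguments for completeness.

\begin{proposition}\label{prp:algebra}
Every function $f_\alpha$ satisfies \textup{(A)}, \textup{(B)} and \textup{(C)}.
\end{proposition}

The second is a form of the Gauss sum expansion used in~\cite{CF}. Put $M=q-1$. For a character $\chi$ of $\F_q^*$ let $G(\chi)=\sum_{x\neq0}\chi(x)\psi(x)$. Let $\chi_\alpha$ be the character with $\chi_\alpha(\alpha)=e(-1/M)$, and define
\[\gamma_j=\gamma_j(\alpha)=q^{-1/2}G(\chi_\alpha^j).\]
Then $\lvert\gamma_j\rvert=1$ unless $M$ divides $j$.

\begin{proposition}\label{prp:walsh}
Write $W=W_{f_\alpha}$ and $\theta_m=(m-\frac14)/M$. Then $W(0)=0$, and for all integers $m$,
\begin{equation}\label{eqn:walsh}
\frac{W(\alpha^m)}{\sqrt q}=\frac{\sqrt q}{M}+\sum_{\substack{0<j<M\\ j\text{ odd}}}c_j\im\bigl(\gamma_j\,e(j\theta_m)\bigr),\qquad c_j=\frac{2}{M\sin\frac{\pi j}{2M}}\in\Bigl(0,\frac2j\Bigr].
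\end{equation}
\end{proposition}

The bound $O(n)$ is the triangle inequality applied to~\eqref{eqn:walsh}. Our proof uses the arguments of the Gauss sums instead. If all $z_j$ equal $1$, then~\eqref{eqn:X} is the Fourier series of a square wave, whose modulus is $1$. We show that the first $\gamma_j$, up to an index of order $n/\log n$, can be prescribed almost arbitrarily by the choice of $\alpha$, while the sum of all remaining terms is kept uniformly small. We then prescribe a smoothed square wave.

The idea of aligning Gauss sums in order to flatten a Walsh spectrum appears in Schmidt's work~\cite{Sch}, for characters of small order. The independence of Gauss sums was studied by Katz~\cite[Chapter~9]{Ka} and Rojas-Le\'on~\cite{RL}. We need a version whose error is linear in the exponents, and derive it from the theorems of Katz and Deligne. The passage to a random Fourier series follows the pattern of~\cite{MV,KoSa,BGGK}, and Theorem~\ref{thm:law}(iii) is an analogue of Paley's theorem~\cite{Pa} on character sums.

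Below, $\E$ denotes the average over the primitive elements of $\F_q$. All implied constants are absolute.

\section{Proof of Proposition~\ref{prp:algebra}}
A Boolean function of degree at most $d<n$ has the form $g(x)=\sum_a g_ax^a$ with $g_a\in\F_q$, where $0\leq a<M$ and $w(a)\leq d$. For $d<n/2$ there are at most $q/2$ such exponents.

If $f_\alpha g=0$, then $g$ vanishes at $q/2$ consecutive powers of $\alpha$. This is a Vandermonde system for the $g_a$, so $g=0$. If $(f_\alpha+1)g=0$, then $g_0=g(0)=0$, and $g$ vanishes at $q/2-1$ consecutive powers of $\alpha$. Again $g=0$, which proves (B).

For $d=(n-1)/2$, property (C) follows from (B), since $f_\alpha g$ is nonzero and is annihilated by $f_\alpha+1$. Now let $d\leq n/2-1$, and suppose that $\deg(f_\alpha g)\leq n-d-2$. For $0<b<M$ with $w(b)\leq d+1$, the coordinates of $f_\alpha(x)g(x)x^b$ have degree less than $n$, so this function sums to zero over $\F_q$. Since $w(a)+w(b)<n$ and $w(M-b)=n-w(b)$, we have $a+b\not\equiv0\bmod M$. With $\beta=\alpha^{q/2}$, so that $\beta^2=\alpha$, we obtain
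\[0=\sum_ag_a\sum_{0\leq u<q/2}\alpha^{u(a+b)}=\sum_ag_a\frac{1+\beta^{a+b}}{1+\beta^{2(a+b)}}=\sum_a\frac{g_a\beta^{-a}}{\beta^{-a}+\beta^b}.\]
There are at least as many values of $b$ as of $a$, and square Cauchy matrices are invertible. Hence $g=0$, which proves (C).

Finally, $f_\alpha$ has even weight $q/2$, so its degree is at most $n-1$. The case $d=0$ of (C) gives equality.\qed

\section{Proof of Proposition~\ref{prp:walsh}}
Since $f_\alpha$ is balanced, $W(0)=0$. Moreover,
\begin{equation}\label{eqn:window}
W(\alpha^m)=-2\sum_{0\leq u<q/2}\psi(\alpha^{m+u}).
\end{equation}
We insert the inversion formula $\psi(\alpha^u)=M^{-1}\sum_{j\bmod M}G(\chi_\alpha^j)\,e(ju/M)$. The trivial character has Gauss sum $-1$ and contributes $q/M$. As $M$ is odd, each nonzero residue has exactly one odd representative $j$ with $\lvert j\rvert<M$. For such $j$, put $\xi=e(j/(2M))$. Then $\xi^q=-\xi$, and
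\[\sum_{0\leq u<q/2}e(ju/M)=\frac{-\xi-1}{\xi^2-1}=\frac1{1-\xi}=-\frac{e(-j/(4M))}{2\ii\sin\frac{\pi j}{2M}}.\]
We obtain~\eqref{eqn:walsh} by combining the terms $j$ and $-j$, using $\gamma_{-j}=\overline{\gamma_j}$. The bound on $c_j$ follows from $\sin x\geq2x/\pi$ on $[0,\pi/2]$.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:law}}
From now on $n$ is sufficiently large, and the indices $j,j_1,j_2,\ldots$ are odd and positive.

By a \emph{polynomial} we mean a finite linear combination $\Phi$ of monomials $\prod_jz_j^{m_j}$ with $m_j\in\mathbb Z$, viewed as a function on $\T$. Let $\lVert\Phi\rVert$ be the sum of the absolute values of its coefficients, and let $H(\Phi)$ be the largest value of $\sum_jj\lvert m_j\rvert$ over its monomials. Clearly
\[\lVert\Phi\Psi\rVert\leq\lVert\Phi\rVert\,\lVert\Psi\rVert\quad\text{and}\quad H(\Phi\Psi)\leq H(\Phi)+H(\Psi).\]
We write $\Phi(\gamma)$ for the value at $z_j=\gamma_j(\alpha)$.

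\begin{proposition}\label{prp:gauss}
For every polynomial $\Phi$ in the variables $z_j$ with $j<M$,
\[\Bigl\lvert\E\,\Phi(\gamma)-\int_\T\Phi\Bigr\rvert\leq H(\Phi)\,\lVert\Phi\rVert\,q^{-0.499}.\]
\end{proposition}

For an integer $J\geq8$, let $X_J(z;\theta)$ be the sum of the terms of~\eqref{eqn:X} with $j\leq J$, and define
\[\Lambda_J(z)=\max_\theta\lvert X_J(z;\theta)\rvert,\qquad R_J(\alpha)=\max_m\Bigl\lvert\frac{W(\alpha^m)}{\sqrt q}-X_J(\gamma;\theta_m)\Bigr\rvert,\qquad\delta_J=\sqrt{\frac{\log J}J}.\]
Since $\lvert\partial_\theta X_J\rvert\leq8J$ and the points $\theta_m$ have spacing $1/M$, we have
\begin{equation}\label{eqn:compare}
\lvert\Lambda(f_\alpha)-\Lambda_J(\gamma)\rvert\leq R_J(\alpha)+8J/M.
\end{equation}

The elements $\alpha$ that we construct for Theorem~\ref{thm:main} are exponentially rare, so it would not suffice to bound the plain average of $R_J$. We therefore allow weights. A \emph{$J$-weight} is a nonnegative polynomial $\Omega$ in the variables $z_j$ with $j\leq J$ such that
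\[\int_\T\Omega=1,\qquad\lVert\Omega\rVert\leq q^{0.001},\qquad H(\Omega)\leq n^4.\]
The constant $1$ is an example. By Proposition~\ref{prp:gauss}, every $J$-weight with $J\leq n$ satisfies
\begin{equation}\label{eqn:mass}
1/2\leq\E\,\Omega(\gamma)\leq2.
\end{equation}

\begin{proposition}\label{prp:tail}
For $8\leq J\leq n$ and every $J$-weight $\Omega$,
\begin{equation}\label{eqn:tail}
\E\bigl(\Omega(\gamma)R_J(\alpha)\bigr)\ll\delta_J.
\end{equation}
Moreover, \eqref{eqn:X} is almost surely the Fourier series of a continuous function $X$, and for all $J\geq8$,
\begin{equation}\label{eqn:modeltail}
\int_\T\max_\theta\lvert X(z;\theta)-X_J(z;\theta)\rvert\,\mathrm dz\ll\delta_J.
\end{equation}
\end{proposition}

We deduce the theorems first. The choice $z_j=1$ is not quite good enough, because the partial sums of the square wave overshoot (the Gibbs phenomenon). We cannot damp the coefficients, as their moduli are fixed. We damp only their real parts, and give the imaginary parts random signs in the manner of Salem and Zygmund~\cite{SZ}.

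\begin{lemma}\label{lem:flat}
For every $J\geq8$ there are $\zeta,\zeta'\in\T$ with
\[\Lambda_J(\zeta)\leq1+O(\delta_J)\quad\text{and}\quad\Lambda_J(\zeta')\geq\frac2\pi\log J.\]
\end{lemma}
\begin{proof}
For the second assertion, take $\zeta'_j=\ii$ and $\theta=0$.

For the first, let $D$ be Jackson's kernel, the multiple of $\bigl(\sin(\pi\lfloor J/2\rfloor\theta)/\sin\pi\theta\bigr)^4$ with integral $1$ over a period. It is an even nonnegative trigonometric polynomial of degree less than $J$, and $\int_{-1/2}^{1/2}\theta^2D(\theta)\,\mathrm d\theta\ll J^{-2}$. Its Fourier coefficients $\rho_j$ lie in $[-1,1]$ and satisfy
\[1-\rho_j^2\leq2\int_{-1/2}^{1/2}(1-\cos2\pi j\theta)D(\theta)\,\mathrm d\theta\ll j^2/J^2.\]
Put $\zeta_j=\rho_j+\ii\varepsilon_j(1-\rho_j^2)^{1/2}$ with independent uniform signs $\varepsilon_j$. The square wave $s(\theta)=\operatorname{sgn}\sin2\pi\theta$ has Fourier series $\frac4\pi\sum_j\sin(2\pi j\theta)/j$. Therefore
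\[X_J(\zeta;\theta)=(D*s)(\theta)+Y(\theta),\qquad Y(\theta)=\sum_{j\leq J}\varepsilon_jd_j\cos2\pi j\theta,\]
where $d_j=4(1-\rho_j^2)^{1/2}/(\pi j)\ll1/J$. We have $\lvert D*s\rvert\leq1$. Since $\sum d_j^2\ll1/J$, Hoeffding's inequality gives an absolute constant $C$ such that, for each $\theta$, the event $\lvert Y(\theta)\rvert>C\delta_J$ has probability less than $J^{-2}$. Hence some choice of signs gives $\lvert Y\rvert\leq C\delta_J$ at all multiples of $J^{-2}$. As $Y'\ll J$, it follows that $Y\ll\delta_J$ everywhere.
\end{proof}

\begin{corollary}\label{cor:prescribe}
Let $J=\lfloor n/(2000\log_2n)\rfloor$. For every $\zeta\in\T$ there is a primitive element $\alpha$ such that
\[\Lambda(f_\alpha)=\Lambda_J(\zeta)+O\Bigl(\frac{\log n}{\sqrt n}\Bigr).\]
\end{corollary}
\begin{proof}
Fej\'er's kernel $A(y)=\sum_{\lvert m\rvert<n^2}(1-\lvert m\rvert/n^2)y^m$ is nonnegative on the unit circle. It has mean $1$, its coefficients sum to $n^2$, and the mean of $\lvert y-1\rvert^2A(y)$ is $2/n^2$. Put
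\[\Omega(z)=\prod_{j\leq J}A(z_j/\zeta_j).\]
Then $\lVert\Omega\rVert\leq n^{2J}\leq q^{0.001}$ and $H(\Omega)\leq n^2J^2$, so $\Omega$ is a $J$-weight. For $j\leq J$, Proposition~\ref{prp:gauss} gives
\[\E\bigl(\Omega(\gamma)\lvert\gamma_j-\zeta_j\rvert^2\bigr)=2/n^2+O(q^{-0.4}).\]
By the Cauchy--Schwarz inequality and~\eqref{eqn:mass}, we get $\E\bigl(\Omega(\gamma)\lvert\gamma_j-\zeta_j\rvert\bigr)\ll1/n$. Also,
\[\lvert\Lambda_J(\gamma)-\Lambda_J(\zeta)\rvert\leq\frac4\pi\sum_{j\leq J}\frac{\lvert\gamma_j-\zeta_j\rvert}j.\]
Together with~\eqref{eqn:compare} and~\eqref{eqn:tail}, this shows that
\[\E\bigl(\Omega(\gamma)\,\lvert\Lambda(f_\alpha)-\Lambda_J(\zeta)\rvert\bigr)\ll\delta_J+\frac{\log n}n\ll\frac{\log n}{\sqrt n}.\]
Since $\Omega\geq0$ and $\E\,\Omega(\gamma)\geq1/2$, some $\alpha$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:prescribe} to the point $\zeta$ of Lemma~\ref{lem:flat}, and recall that $\Lambda(f_\alpha)\geq1$. Proposition~\ref{prp:algebra} supplies (A), (B) and (C). Bounded values of $n$ are absorbed by the implied constant.
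\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $h:\mathbb R\to\mathbb R$ be $1$-Lipschitz, and fix $J\geq8$. By Proposition~\ref{prp:gauss} and Weyl's criterion, $(\gamma_j)_{j\leq J}$ becomes equidistributed as $n\to\infty$. Since $\Lambda_J$ is continuous, $\E\,h(\Lambda_J(\gamma))$ tends to $\int_\T h(\Lambda_J)$. By~\eqref{eqn:modeltail}, $\Lambda_\infty$ is integrable. Using~\eqref{eqn:compare}, \eqref{eqn:tail} with $\Omega=1$, and~\eqref{eqn:modeltail}, we obtain
\[\limsup_{n\to\infty}\Bigl\lvert\E\,h(\Lambda(f_\alpha))-\int_\T h(\Lambda_\infty)\Bigr\rvert\ll\delta_J.\]
Letting $J\to\infty$ proves (i).

Parseval's identity gives $\int_0^1X^2\,\mathrm d\theta=\frac8{\pi^2}\sum_jj^{-2}=1$, so $\Lambda_\infty\geq1$. Conversely, let $\tau>1$ and $\varepsilon>0$, and take $J$ large. By Lemma~\ref{lem:flat} and the connectedness of $\T$, the function $\Lambda_J$ takes the value $\tau$. Thus $\lvert\Lambda_J-\tau\rvert<\varepsilon$ with positive probability. The event $\max_\theta\lvert X-X_J\rvert<\varepsilon$ is independent of this one, and it has probability at least $1/2$ by~\eqref{eqn:modeltail}. Hence $\lvert\Lambda_\infty-\tau\rvert<2\varepsilon$ with positive probability, which proves (ii).

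Part (iii) is Corollary~\ref{cor:prescribe} applied to the point $\zeta'$ of Lemma~\ref{lem:flat}.
\end{proof}

It remains to prove the two propositions.

\subsection{Proof of Proposition~\ref{prp:gauss}}
Let $\mathbf b=(b_1,\ldots,b_r)$ be a nonempty list of odd positive integers with sum $B$. Let $E$ be a finite extension of $\F_q$ with $Q$ elements, and let $\psi_E$ and $G_E$ be its canonical additive character and Gauss sums. For $x\in E^*$ put
\[t_{\mathbf b}(x)=Q^{-(r-1)/2}\sum_{\substack{x_1,\ldots,x_r\in E^*\\ x_1^{b_1}\cdots x_r^{b_r}=x}}\psi_E(x_1+\cdots+x_r).\]
For every character $\chi$ of $E^*$ we then have
\begin{equation}\label{eqn:mellin}
\sum_{x\in E^*}t_{\mathbf b}(x)\chi(x)=Q^{1/2}\,\Gamma_{\mathbf b}(\chi),\qquad\text{where}\quad\Gamma_{\mathbf b}(\chi)=\prod_{i=1}^r\frac{G_E(\chi^{b_i})}{Q^{1/2}}.
\end{equation}
For the empty list we put $\Gamma_{\mathbf b}=1$ and $B=0$.

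We use the following theorem of Katz~\cite[Theorem~4.1.1]{Ka}. We have taken all multiplicative characters there to be trivial and normalized the weight to $0$. Note that the $b_i$ are prime to the characteristic.

\begin{lemma}[Katz]\label{lem:katz}
There is a lisse $\ell$-adic sheaf $\mathcal K_{\mathbf b}$ on $\mathbb G_m$ over $\F_q$, of rank $B$ and pure of weight $0$, whose trace function over every $E$ is $(-1)^{r-1}t_{\mathbf b}$. It is tame at $0$, and totally wild at $\infty$ with Swan conductor $1$.
\end{lemma}

In particular $\lvert t_{\mathbf b}\rvert\leq B$. Since Swan conductors are integers, the inertia group at $\infty$ acts irreducibly. Thus $\mathcal K_{\mathbf b}$ is geometrically irreducible, and all its breaks at $\infty$ equal $1/B$.

\begin{lemma}\label{lem:mixed}
Let $\mathbf b,\mathbf b'$ be lists of odd positive integers with sums $B,B'$. Assume that they have no common entry and are not both empty. Then for every $c\in\F_q^*$,
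\begin{equation}\label{eqn:mixed}
\Bigl\lvert\frac1M\sum_\chi\chi(c)\,\Gamma_{\mathbf b}(\chi)\overline{\Gamma_{\mathbf b'}(\chi)}\Bigr\rvert\leq\frac{\max(B,B')}{\sqrt q},
\end{equation}
where $\chi$ runs over all characters of $\F_q^*$.
\end{lemma}
\begin{proof}
If $\mathbf b'$ is empty, the left side equals $q^{-1/2}\lvert t_{\mathbf b}(1/c)\rvert$ by~\eqref{eqn:mellin}, and we are done. The case of empty $\mathbf b$ follows by complex conjugation. Otherwise the left side equals
\begin{equation}\label{eqn:correlation}
\frac1q\Bigl\lvert\sum_{x\in\F_q^*}t_{\mathbf b}(x)\overline{t_{\mathbf b'}(cx)}\Bigr\rvert.
\end{equation}
Let $\mathcal K=\mathcal K_{\mathbf b}$, and let $\mathcal K'$ be the pullback of $\mathcal K_{\mathbf b'}$ under $x\mapsto cx$.

We claim that $\mathcal K$ and $\mathcal K'$ are not geometrically isomorphic. If they were, then by Schur's lemma and purity their trace functions over any $E$ would differ by a constant factor of modulus $1$. By~\eqref{eqn:mellin}, we would have $\lvert\Gamma_{\mathbf b}(\chi)\rvert=\lvert\Gamma_{\mathbf b'}(\chi)\rvert$ for all characters $\chi$ of $E^*$. Let $d$ be the largest entry of the two lists, and say that it occurs in $\mathbf b$. As $d$ is odd, some $E^*$ has a character $\chi$ of order $d$. The entries of $\mathbf b'$ are smaller than $d$, so $\lvert\Gamma_{\mathbf b'}(\chi)\rvert=1$. But $G_E(\chi^d)=-1$, so $\lvert\Gamma_{\mathbf b}(\chi)\rvert<1$. This proves the claim.

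Consequently, the lisse sheaf $\mathcal H=\mathcal K\otimes(\mathcal K')^\vee$ on $\mathbb G_m$ has $H^0_c=H^2_c=0$. It is tame at $0$ and has rank $BB'$, and its breaks at $\infty$ are at most $\max(1/B,1/B')$. The Euler--Poincar\'e formula~\cite[Section~2.3]{Ka} gives
\[\dim H^1_c=\operatorname{Swan}_\infty(\mathcal H)\leq\max(B,B').\]
As $\mathcal H$ has weight $0$, Deligne's theorem~\cite[Th\'eor\`eme~3.3.1]{De} shows that the eigenvalues of Frobenius on $H^1_c$ have modulus at most $\sqrt q$. By the trace formula, \eqref{eqn:correlation} is at most $\max(B,B')/\sqrt q$.
\end{proof}

By linearity it suffices to prove Proposition~\ref{prp:gauss} for a nonconstant monomial $\Phi$, whose integral is $0$. Separating positive and negative exponents, we write $\Phi(\gamma)=\Gamma_{\mathbf b}(\chi_\alpha)\overline{\Gamma_{\mathbf b'}(\chi_\alpha)}$, with lists as in Lemma~\ref{lem:mixed} and $B+B'=H(\Phi)$.

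The map $\alpha\mapsto\chi_\alpha$ is a bijection onto the $\varphi(M)$ generators of the character group. For $d\mid M$, a character is a $d$-th power if and only if it is trivial on the $d$-th roots of unity. Hence the indicator function of the generators is
\[\chi\mapsto\sum_{d\mid M}\frac{\mu(d)}d\sum_{c^d=1}\chi(c).\]
If $M$ has $\omega$ distinct prime factors, Lemma~\ref{lem:mixed} yields
\[\lvert\E\,\Phi(\gamma)\rvert\leq\frac{2^\omega M}{\varphi(M)}\cdot\frac{H(\Phi)}{\sqrt q}\leq4^\omega\frac{H(\Phi)}{\sqrt q}.\]
The divisor bound gives $4^\omega=q^{o(1)}$, which completes the proof.\qed

\subsection{Proof of Proposition~\ref{prp:tail}}
Proposition~\ref{prp:gauss} says nothing once $j$ reaches $\sqrt q$. These frequencies correspond to the short sums
\[S_\ell(a)=\sum_{0\leq u<\ell}\psi(a\alpha^u).\]
We bound them for most $\alpha$ by a standard bilinear argument (compare~\cite{KoSh}).

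\begin{lemma}\label{lem:short}
For all but a proportion $q^{-1/16}$ of the primitive elements $\alpha$, we have $S_\ell(a)\ll q^{0.495}$ for all $a\in\F_q^*$ and all $\ell\leq q^{0.52}$.
\end{lemma}
\begin{proof}
Let $U=\lfloor q^{1/3}\rfloor$. Let $\nu$ be the distribution of $\alpha^u+\alpha^v$, where $u$ and $v$ are independent and uniform in $\{0,\ldots,U-1\}$. Then $\kappa=\sum_x\nu(x)^2$ is the proportion of quadruples in this range with
\[\alpha^{u_1}+\alpha^{u_2}+\alpha^{u_3}+\alpha^{u_4}=0.\]
For at most $3U^2$ quadruples the exponents coincide in pairs. For each of the others, this equation has fewer than $U$ solutions $\alpha$. Hence
\[\E\,\kappa\leq3U^{-2}+U/\varphi(M)=q^{-2/3+o(1)}.\]
By Markov's inequality, $\kappa\leq q^{-3/5}$ for all but a proportion $q^{-1/16}$ of the $\alpha$. Fix such an $\alpha$.

For $a\neq0$ put $T(a)=U^{-2}\sum_{0\leq u,v<U}\psi(a\alpha^{u+v})$. We apply the Cauchy--Schwarz inequality once in each variable, and use that the matrix $(\psi(axy))_{x,y\in\F_q}$ has operator norm $\sqrt q$. This gives
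\[T(a)^4\leq\sum_{x,y}\nu(x)\nu(y)\psi(axy)\leq\sqrt q\,\kappa\leq q^{-1/10}.\]
Shifting the range of summation by $u+v$ changes $S_\ell(a)$ by at most $4U$. Averaging over $u$ and $v$, we obtain
\[\lvert S_\ell(a)\rvert\leq\sum_{0\leq m<\ell}\lvert T(a\alpha^m)\rvert+4U\leq\ell q^{-1/40}+4U\ll q^{0.495}.\qedhere\]
\end{proof}

By~\eqref{eqn:walsh} we always have $R_J(\alpha)\ll n$. Since $\Omega\leq q^{0.001}$, the exceptional elements of Lemma~\ref{lem:short} contribute $O(q^{-0.06})$ to~\eqref{eqn:tail}.

Suppose that $\alpha$ is not exceptional, and let $L=\lfloor q^{0.52}\rfloor$. For $0\leq\ell\leq L$, equation~\eqref{eqn:window} gives
\[W(\alpha^{m+\ell})-W(\alpha^m)=2S_\ell(\alpha^m)-2S_\ell(\alpha^{m+q/2})\ll q^{0.495}.\]
Up to an error $O(q^{0.495})$, we may therefore replace $W(\alpha^m)$ by the mean of $W(\alpha^{m+u-v})$ over $0\leq u,v<L$. In~\eqref{eqn:walsh}, this replaces $c_j$ by
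\[a_j=c_j\lambda_j\in[0,2/j],\qquad\text{where}\quad\lambda_j=\Bigl\lvert\frac1L\sum_{0\leq u<L}e(ju/M)\Bigr\rvert^2.\]
By Parseval's identity, $\sum_{j<M}\lambda_j\leq M/L$. Thus the terms with $j>q^{0.49}$ contribute at most $2q^{-0.49}M/L\ll q^{-0.01}$. For $j\leq J\leq n$ we have $1-\lambda_j\ll(jL/M)^2$, and hence $a_j=4/(\pi j)+O(q^{-0.4})$. It follows that
\begin{equation}\label{eqn:blocks}
R_J(\alpha)\leq\sum_K\max_\theta\lvert P_K(\gamma;\theta)\rvert+O(q^{-0.005}),
\end{equation}
where $K$ runs over the numbers $J,2J,4J,\ldots$ below $q^{0.49}$, and
\[P_K(z;\theta)=\sum_{K<j\leq\min(2K,\,q^{0.49})}a_jz_j\,e(j\theta).\]

Let $r=\lceil\log J\rceil$, so that $3\leq r\leq1+\log n$. As a function of $\theta$, the power $P_K^r$ has at most $rK$ nonzero Fourier coefficients. The Cauchy--Schwarz inequality and Parseval's identity give
\[\max_\theta\lvert P_K(z;\theta)\rvert^{2r}\leq rK\int_0^1\lvert P_K(z;\theta)\rvert^{2r}\,\mathrm d\theta=\Phi_K(z),\]
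where
\[\Phi_K(z)=rK\sum_{j_1+\cdots+j_r=j_{r+1}+\cdots+j_{2r}}a_{j_1}\cdots a_{j_{2r}}\frac{z_{j_1}\cdots z_{j_r}}{z_{j_{r+1}}\cdots z_{j_{2r}}}\]
and all indices lie in the range defining $P_K$. There are at most $K^{2r-1}$ terms, and $a_j\leq2/K$. Therefore
\[\lVert\Phi_K\rVert\leq r4^r\quad\text{and}\quad H(\Phi_K)\leq4rK.\]
A term has nonzero integral only if its last $r$ indices are a permutation of the first $r$. Hence
\begin{equation}\label{eqn:diagonal}
\int_\T\Phi_K\leq rK\cdot r!\,\Bigl(\sum_{K<j\leq2K}\frac4{j^2}\Bigr)^r\leq rK\Bigl(\frac{4r}K\Bigr)^r.
\end{equation}
The polynomials $\Omega$ and $\Phi_K$ involve disjoint sets of variables, so $\int_\T\Omega\Phi_K=\int_\T\Phi_K$. Proposition~\ref{prp:gauss} now yields
\begin{align*}
\E\bigl(\Omega(\gamma)\Phi_K(\gamma)\bigr)&\leq rK\Bigl(\frac{4r}K\Bigr)^r+\bigl(4rq^{0.49}+n^4\bigr)\,r4^r\,q^{0.001-0.499}\\
&\leq rK\Bigl(\frac{4r}K\Bigr)^r+q^{-0.006}.
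\end{align*}
By H\"older's inequality and~\eqref{eqn:mass},
\[\E\Bigl(\Omega(\gamma)\max_\theta\lvert P_K(\gamma;\theta)\rvert\Bigr)\ll\sqrt r\,K^{-1/2+1/(2r)}+q^{-0.003/r}.\]
We sum over the at most $n$ values of $K$. The first terms form a geometric series with ratio at most $2^{-1/3}$, and $J^{1/(2r)}\ll1$, so their sum is $O(\delta_J)$. The second terms contribute at most $nq^{-0.003/r}\ll1/n\ll\delta_J$. In view of~\eqref{eqn:blocks}, this proves~\eqref{eqn:tail}.

Finally, define $P_K$ for every $K\in\{J,2J,4J,\ldots\}$ with the coefficients $a_j=4/(\pi j)$ and the full range $K<j\leq2K$. The bound~\eqref{eqn:diagonal} still holds, for every $J\geq8$, and gives
\[\sum_K\int_\T\max_\theta\lvert P_K(z;\theta)\rvert\,\mathrm dz\ll\delta_J.\]
Thus, almost surely, $X_J+\sum_K\im P_K$ converges uniformly to a continuous function with Fourier series~\eqref{eqn:X}, and~\eqref{eqn:modeltail} follows.\qed

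\section{Conclusion}
Asymptotically, optimal immunity to algebraic and fast algebraic attacks costs nothing in nonlinearity. The proof also clarifies the relation between the Tu--Deng and Carlet--Feng constructions. For the function $f_\alpha(x/y)$, the place of $\gamma_j$ in~\eqref{eqn:walsh} is taken by $\gamma_j\overline{\gamma_j}=1$. The phases are aligned exactly, which makes the function bent and thereby limits its degree to $n/2$. Aligning the phases approximately, through the choice of $\alpha$, leaves the algebraic properties intact.

Our results are asymptotic, and the proof gives no useful numerical bound for the values of $n$ used in practice. It would be interesting to find a good primitive element in time polynomial in $n$.

The worst case is also open. The maximum of $\Lambda(f_\alpha)$ lies between $(2/\pi-o(1))\log n$ and $O(n)$, and the random model suggests that the lower bound has the correct order.

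For the functions $f_\alpha(xy)$ of Tang, Carlet and Tang, the relevant phases are $\gamma_j^2$, so we expect the same limit law. Proposition~\ref{prp:gauss} applies to them unchanged. What is missing is an analogue of Lemma~\ref{lem:short} for sums of Kloosterman sums along short geometric progressions.

\end{document}
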